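\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\ad}{ad}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\UJ}{U_v(\widehat{\mathfrak{sl}}_2)}
\newcommand{\UL}{U_v(\mathfrak{Lsl}_2)}

\begin{document}

\title[The Drinfeld--Beck isomorphism via the Serre relations]
{The Drinfeld--Beck isomorphism for $U_v(\widehat{\mathfrak{sl}}_2)$
via the Serre relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

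\subjclass[2020]{Primary 17B37}
\keywords{Quantum affine algebras, Drinfeld's new realization, Serre relations}

\begin{abstract}
We give a short proof of the Drinfeld--Beck isomorphism for $\UJ$, in the form
stated by Burban and Schiffmann. It uses nothing but the defining relations of
the two algebras. The commutativity of the imaginary root vectors follows from
one linear equation with an invertible coefficient. The existence of Lusztig's
symmetry and the compatibility with the Coxeter automorphism are obtained as
consequences.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
This article is concerned with the passage between two presentations of the
quantum affine algebra of type $A_1^{(1)}$: the algebra $\UJ$, given by the
Drinfeld--Jimbo generators, and the algebra $\UL$, given by Drinfeld's loop
generators. Drinfeld \cite{Drinfeld} announced that they become isomorphic once
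a square root of the central element is adjoined to the first one.

A proof was published by Beck \cite{Beck}, building on work of Damiani
\cite{Da93}; see also \cite{LSS}. There the loop generators are constructed with
Lusztig's symmetries. The hardest point is that the imaginary root vectors
commute. In \cite[3.10]{Beck}, their commutator is shown to be killed by the skew
derivations, and then it vanishes by \cite[Lemma 1.2.15]{Lusztig}. For the algebra
defined by the Serre relations, this step rests on the quantum Gabber--Kac
theorem. Injectivity is proved by specialization at $v=1$; see \cite{Da15} for a
complete treatment. Jing \cite{Jing} checked the homomorphism in the opposite
direction, and he also concludes by specialization. In rank one, specialization
can be avoided by combining the two homomorphisms (compare \cite{ZFH}), but the
theory of root vectors is still needed. Ding and Frenkel \cite{DF} work with
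$R$--matrices. Inductive constructions of the inverse map, in a two-parameter
setting, appear in \cite{HRZ} and \cite[Section 7]{JZ}.

Burban and Schiffmann \cite[Theorem 5.5]{BS} obtained the theorem over the ring
$R$ defined below, together with its compatibility with the Coxeter
automorphism, from the derived equivalence between the Kronecker quiver and the
projective line. Their argument needs the structure of both composition algebras
and a theorem of Cramer \cite{Cramer}, whose proof was recently repaired in
\cite{BP}.

Here we prove the same statement (Theorem \ref{T:main}) without appealing to any
earlier result on quantum groups. In particular, we use no braid group action,
bilinear form, PBW basis, specialization or Hall algebra. The argument has two
parts. In Section \ref{S:Serre} we show that the commutator $z$ of the first and
the $r$-th imaginary root vectors satisfies
\[
\bigl([2r]+[2]\bigr)\,z=0,
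\]
and so vanishes. In Section \ref{S:loop} a single instance of the Jacobi identity
spreads the relations from the two halves of $\UJ$ to the whole algebra. The two
homomorphisms are then inverse to each other on generators.

Several ingredients are borrowed. The root vectors of Section \ref{S:Serre} and
the formulae they satisfy are those of \cite{Da93, LSS, Beck}, and the first two
steps of our induction are a compressed form of Damiani's. The idea of evaluating
a commutator of two Cartan loop generators in two ways goes back at least to
Levendorskii's work on Yangians \cite{Lev}; his method was adapted to shifted
quantum affine algebras in \cite[Theorem 5.5]{FT}. Deducing loop relations from a
few of them by commuting with Cartan loop generators is a standard device,
studied systematically in \cite{Da12}. Lemma \ref{L:G} is the rank one case of
the verification in \cite{Jing}. Our contribution is to close Damiani's induction
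by the equation above, and to arrange the rest so that no translation
automorphism has to be known in advance.

\vspace{1mm}
\noindent
\emph{Notation}. As in \cite{BS}, let $R\subset\QQ(v)$ be the ring obtained from
$\QQ[v,v^{-1}]$ by inverting $v^n-1$ for all $n\ge1$. All algebras and maps are
$R$--linear. We write $[n]=(v^n-v^{-n})/(v-v^{-1})$, $[n]!=[1]\cdots[n]$,
$x^{(n)}=x^n/[n]!$ and
\[
q=v^{-2},\qquad \eps=v^{-1}-v,\qquad
\kappa=\frac{v}{v-v^{-1}}=-\frac{v}{\eps},\qquad
c_r=\frac{[2r]}{r}=\frac{q^r-q^{-r}}{\eps r}\quad(r\ne0).
\]
These elements are units of $R$. For $r\ge1$, so is
\begin{equation}\label{E:unit}
[2r]+[2]=[r+1]\,(v^{r-1}+v^{1-r}).
\end{equation}

\section{The two presentations and their symmetries}

\noindent
We begin with the definitions, in the normalization of \cite{BS}.

\begin{definition}
Put $a_{11}=a_{22}=2$ and $a_{12}=a_{21}=-2$. The algebra $U=\UJ$ has generators
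$E_i$, $F_i$, $K_i^{\pm1}$ $(i=1,2)$ and the following relations:
\begin{enumerate}
\item[(J1)] $K_1K_2=K_2K_1$, \ $K_iE_j=v^{-a_{ij}}E_jK_i$, \
$K_iF_j=v^{a_{ij}}F_jK_i$;
\item[(J2)] $[E_i,F_j]=\delta_{ij}\,\kappa\,(K_i-K_i^{-1})$;
\item[(J3)] $\sum_{k=0}^3(-1)^kE_i^{(k)}E_jE_i^{(3-k)}=0=
\sum_{k=0}^3(-1)^kF_i^{(k)}F_jF_i^{(3-k)}$ for $i\ne j$.
\end{enumerate}
\end{definition}

\begin{definition}
The algebra $L=\UL$ has generators $X_n^\pm$ $(n\in\ZZ)$,
$H_r$ $(r\in\ZZ\setminus\{0\})$, $K^{\pm1}$, $C^{\pm1/2}$ and the following
relations:
\begin{enumerate}
\item[(D1)] $C^{1/2}$ is central, \ $KH_r=H_rK$, \ $KX_n^\pm=q^{\pm1}X_n^\pm K$;
\item[(D2)] $[H_r,H_s]=\delta_{r+s,0}\,\eps^{-1}c_r\,(C^r-C^{-r})$;
\item[(D3)] $[H_r,X_n^\pm]=\pm c_r\,C^{\mp|r|/2}X^\pm_{n+r}$;
\item[(D4)] $X_m^\pm X_{n+1}^\pm+X_n^\pm X_{m+1}^\pm=
q^{\mp1}\bigl(X_{n+1}^\pm X_m^\pm+X_{m+1}^\pm X_n^\pm\bigr)$;
\item[(D5)] $[X_m^+,X_n^-]=\kappa\bigl(KC^{(m-n)/2}\,\Psi^+_{m+n}
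-K^{-1}C^{(n-m)/2}\,\Psi^-_{m+n}\bigr)$.
\end{enumerate}
Here $\sum_{k\in\ZZ}\Psi^\pm_{\pm k}\,t^k=
\exp\bigl(\pm\eps\sum_{r\ge1}H_{\pm r}t^r\bigr)$, so that $\Psi_0^\pm=1$ and
$\Psi^\pm_{\pm k}=0$ for $k<0$. Individual relations will be denoted by
$\mathrm{(D3)}^\pm_{r,n}$, $\mathrm{(D4)}^\pm_{m,n}$ and $\mathrm{(D5)}_{m,n}$.
\end{definition}

\noindent
We shall use three symmetries, each of which just permutes the defining
relations up to invertible factors. The algebra $U$ has an involutive
anti-automorphism $\sigma$ and an involutive automorphism $\omega$:
\[
\sigma:\ E_1\leftrightarrow E_2,\ \ F_1\leftrightarrow F_2,\ \
K_1\leftrightarrow K_2^{-1};\qquad\quad
\omega:\ E_i\leftrightarrow F_i,\ \ K_i\leftrightarrow K_i^{-1}.
\]
The algebra $L$ has the involutive automorphism
\[
\omega:\ X_n^+\leftrightarrow X_{-n}^-,\quad H_r\leftrightarrow-H_{-r},\quad
K\leftrightarrow K^{-1},\quad C^{1/2}\leftrightarrow C^{-1/2}.
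\]
It exchanges $\Psi_k^+$ with $\Psi^-_{-k}$, and it acts on the relations by
\begin{equation}\label{E:omega}
\mathrm{(D3)}^+_{r,n}\leftrightarrow\mathrm{(D3)}^-_{-r,-n},\quad
\mathrm{(D4)}^+_{m,n}\leftrightarrow\mathrm{(D4)}^-_{-m-1,-n-1},\quad
\mathrm{(D5)}_{m,n}\leftrightarrow\mathrm{(D5)}_{-n,-m}.
\end{equation}

\section{Root vectors and the Serre relations}\label{S:Serre}

\noindent
All computations of this section take place in the subalgebra of $U$ generated
by $E_1$ and $E_2$.

\begin{definition}
Let $T_1=qE_1E_2-E_2E_1$, and let $D$ be the derivation $[2]^{-1}\ad T_1$. For
$m,n\ge0$ put
\[
P_m=D^m(E_2),\qquad I_n=(-D)^n(E_1),\qquad \theta_{m,n}=qI_nP_m-P_mI_n.
\]
For $r\ge1$ put $\Theta_r=\eps\,\theta_{r-1,0}$, and define $T_r$ by the identity
\[
\Theta(t):=1+\sum_{r\ge1}\Theta_rt^r=\exp\Bigl(\eps\sum_{r\ge1}T_rt^r\Bigr)
\qquad\text{in } U[[t]].
\]
\end{definition}

\noindent
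No commutativity is assumed here. The two definitions of $T_1=\theta_{0,0}$ agree,
and $\Theta_r-\eps T_r$ is a non-commutative polynomial in $T_1,\dots,T_{r-1}$.
The Leibniz rule gives
\begin{equation}\label{E:Leibniz}
D\theta_{m,n}=\theta_{m+1,n}-\theta_{m,n+1}.
\end{equation}
Since $\sigma(T_1)=T_1$, we have $\sigma(P_m)=I_m$ and
$\sigma(\theta_{m,n})=\theta_{n,m}$. Expanding the definitions, without using any
relation, we find
\begin{align}
[2]P_1&=qE_1E_2^2-(1+q)E_2E_1E_2+E_2^2E_1,\label{E:P1}\\
[2](P_1P_0-qP_0P_1)&=
q\bigl(E_1E_2^3-[3]E_2E_1E_2^2+[3]E_2^2E_1E_2-E_2^3E_1\bigr).\notag
\end{align}
Reversing all products and exchanging $E_1$ with $E_2$ gives the corresponding
formula for $I_0I_1-qI_1I_0$. Thus the two Serre relations for $E_1,E_2$ say
exactly that
\begin{equation}\label{E:Serre}
P_1P_0=qP_0P_1,\qquad I_0I_1=qI_1I_0.
\end{equation}
The next proposition is the main step of the proof.

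\begin{proposition}\label{P:key}
The following statements hold for every $r\ge1$:
\begin{enumerate}
\item[$(a_r)$] $\eps\,\theta_{m,n}=\Theta_r$ whenever $m+n=r-1$;
\item[$(b_r)$] $[T_r,P_0]=c_rP_r$ and $[T_r,I_0]=-c_rI_r$;
\item[$(c_r)$] $DT_r=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $r=1$ they hold by definition. Let $r\ge2$ and assume them for all $s<r$.
Since $D$ kills $T_1,\dots,T_{r-1}$, we have
\begin{equation}\label{E:ind}
D\Theta_{r-1}=0,\qquad D\Theta_r=\eps\,DT_r,\qquad
[T_s,P_m]=c_sP_{m+s}\quad(s<r,\ m\ge0),
\end{equation}
where the last formula is obtained by applying $D^m$ to $(b_s)$.

\smallskip
\noindent
\emph{Proof of $(a_r)$}. If $m+n=r-2$, then \eqref{E:Leibniz} and $(a_{r-1})$ give
$\theta_{m+1,n}-\theta_{m,n+1}=\eps^{-1}D\Theta_{r-1}=0$.

\smallskip
\noindent
\emph{Proof of $(b_r)$}. We compute in two ways the coefficient of $t^r$ in
\[
W(t)=\Theta(t)\,(P_0-qtP_1)-(P_0-q^{-1}tP_1)\,\Theta(t).
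\]
Put $n=r-2$. By $(a_r)$ and $(a_{r-1})$, this coefficient is $\eps$ times
\begin{multline*}
\theta_{1,n}P_0-q\,\theta_{0,n}P_1-P_0\theta_{1,n}+q^{-1}P_1\theta_{0,n}\\
=qI_n(P_1P_0-qP_0P_1)-q^{-1}(P_1P_0-qP_0P_1)I_n,
\end{multline*}
which vanishes by \eqref{E:Serre}. On the other hand, conjugation by $\Theta(t)$
is the operator $\exp\bigl(\eps\sum_st^s\ad T_s\bigr)$. Compare it with
\[
\exp\Bigl(\eps\sum_{s\ge1}t^sc_sD^s\Bigr)=\frac{1-q^{-1}tD}{1-qtD}.
\]
On the $D$--stable span of the $P_m$ we have $\ad T_s=c_sD^s$ for $s<r$, by
\eqref{E:ind}. So on this span the two exponentials differ by
$\eps t^r(\ad T_r-c_rD^r)$ modulo $t^{r+1}$. Applying both to
$P_0-qtP_1=(1-qtD)P_0$, we obtain
\[
W(t)\,\Theta(t)^{-1}\equiv\eps t^r\bigl([T_r,P_0]-c_rP_r\bigr)\pmod{t^{r+1}}.
\]
Hence $[T_r,P_0]=c_rP_r$. By $(a_1),\dots,(a_r)$, the anti-automorphism $\sigma$
fixes $\Theta(t)$ modulo $t^{r+1}$. Taking logarithms, we see that it fixes
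$T_r$. Applying $\sigma$ now gives $[T_r,I_0]=-c_rI_r$.

\smallskip
\noindent
\emph{Proof of $(c_r)$}. Let $z=DT_r$. By \eqref{E:Leibniz}, $(a_r)$ and
\eqref{E:ind}, we have $\theta_{m+1,n}-\theta_{m,n+1}=z$ for each of the $r$
pairs $(m,n)$ with $m+n=r-1$. Summing gives $\theta_{r,0}-\theta_{0,r}=rz$. Since
$T_1=\theta_{0,0}$, statement $(b_r)$ yields
\[
-[2]\,z=[T_r,T_1]=c_r(\theta_{r,0}-\theta_{0,r})=[2r]\,z.
\]
By \eqref{E:unit}, $z=0$.
\end{proof}

\begin{corollary}\label{C:half}
For all $r,s\ge1$ and $m\ge0$ we have
\[
[T_r,P_m]=c_rP_{m+r},\qquad [T_r,I_m]=-c_rI_{m+r},\qquad [T_r,T_s]=0.
\]
\end{corollary}

\begin{proof}
For the first two formulae, apply $D^m$ to $(b_r)$. They imply that
$[T_r,\theta_{m,n}]=c_r(\theta_{m+r,n}-\theta_{m,n+r})=0$. Thus $T_r$ commutes
with $\Theta(t)$, and hence with its logarithm.
\end{proof}

\section{Drinfeld's relations in the algebra $\UJ$}\label{S:loop}

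\noindent
In $U$, put $K=K_2$ and $C=K_1K_2$. The element $C$ is central. Adjoining a
central square root of it, we get the algebra $\widetilde U=U\oplus UC^{1/2}$.
We extend $\omega$ to $\widetilde U$ by $\omega(C^{1/2})=C^{-1/2}$.

\begin{definition}\label{D:x}
For $n\ge0$ and $r\ge1$ put
\[
x_n^+=P_n,\qquad x^-_{n+1}=vI_nKC^{-n-1},\qquad h_r=C^{-r/2}T_r.
\]
The remaining elements $x_n^\pm$ $(n\in\ZZ)$ and $h_r$ $(r\neq0)$ are determined
by the rules $\omega(x_n^\pm)=x^\mp_{-n}$ and $\omega(h_r)=-h_{-r}$. The elements
$\psi_k^\pm$ are formed from the $h_r$ as the $\Psi_k^\pm$ are from the $H_r$.
\end{definition}

\noindent
In particular, $\psi_k^+=C^{-k/2}\Theta_k$ for $k\ge1$, and
\begin{equation}\label{E:four}
x_0^+=E_2,\qquad x_0^-=F_2,\qquad x_1^-=vE_1K_1^{-1},\qquad x_{-1}^+=vF_1K_1.
\end{equation}
Throughout this section, (D1)--(D5) stand for the corresponding statements about
the elements $x_n^\pm,h_r,K,C^{1/2}$ of $\widetilde U$. Whenever one of them
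holds, so does its partner in \eqref{E:omega}. We first collect the cases which
are already available.

\begin{lemma}\label{L:start}
The following relations hold in $\widetilde U$:
\begin{enumerate}
\item $\mathrm{(D1)}$, and $\mathrm{(D2)}$ for $rs>0$;
\item $\mathrm{(D3)}^+_{r,n}$ and $\mathrm{(D3)}^-_{r,n+1}$ for $r\ge1$, $n\ge0$,
and also for $r=1$, $n=-1$;
\item $\mathrm{(D5)}_{m,n}$ in the two quadrants $\{m\ge0,\ n\ge1\}$ and
$\{m\le-1,\ n\le0\}$, and at the two points $(0,0)$ and $(-1,1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The element $K$ commutes with $T_1$. Hence $KP_m=qP_mK$ and
$KI_n=q^{-1}I_nK$, and $K$ commutes with all $\theta_{m,n}$ and $T_r$. Now use
Corollary \ref{C:half} and $\omega$.

(2) For $n\ge0$ this is Corollary \ref{C:half}. The case $r=1$, $n=-1$ follows
from \eqref{E:four} and the equalities
\begin{align*}
[T_1,F_1]&=\kappa\bigl(q(K_1-K_1^{-1})E_2-E_2(K_1-K_1^{-1})\bigr)
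=v^{-1}[2]\,E_2K_1^{-1},\\
[T_1,F_2]&=\kappa\bigl(qE_1(K_2-K_2^{-1})-(K_2-K_2^{-1})E_1\bigr)
=-v[2]\,E_1K_2.
\end{align*}

(3) For $m,n\ge0$, Proposition \ref{P:key} gives
\[
[x_m^+,x_{n+1}^-]=-v\,\theta_{m,n}KC^{-n-1}=\kappa\,KC^{-n-1}\Theta_{m+n+1},
\]
which is $\mathrm{(D5)}_{m,n+1}$. The second quadrant follows by $\omega$. At the
two points the relation is (J2), because $[x_0^+,x_0^-]=[E_2,F_2]$ and
$[x_{-1}^+,x_1^-]=[F_1,E_1]$.
\end{proof}

Let $b_{m,n}$ be the left-hand side of $\mathrm{(D5)}_{m,n}$ minus its right-hand
side. For $r\ge1$ and $k\in\ZZ$ put
\[
d_{r,k}=[h_r,\psi_k^-]+c_r(C^r-C^{-r})\,\psi^-_{k+r}.
\]
Note that $d_{r,k}=0$ for $k\ge0$. The next lemma links the relations (D2), (D3)
and (D5).

\begin{lemma}\label{L:Jacobi}
Let $r\ge1$.
\begin{enumerate}
\item If $\mathrm{(D3)}^+_{r,m}$ and $\mathrm{(D3)}^-_{r,n}$ hold, then
\begin{equation}\label{E:Jacobi}
[h_r,b_{m,n}]=c_r\bigl(C^{-r/2}b_{m+r,n}-C^{r/2}b_{m,n+r}\bigr)
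+\kappa K^{-1}C^{(n-m)/2}d_{r,m+n}.
\end{equation}
\item If $d_{r,k}=0$ for all $k$, then $\mathrm{(D2)}$ holds for this $r$ and all
$s$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By the Jacobi identity,
\[
\bigl[h_r,[x_m^+,x_n^-]\bigr]=
c_r\bigl(C^{-r/2}[x_{m+r}^+,x_n^-]-C^{r/2}[x_m^+,x_{n+r}^-]\bigr).
\]
Write each $[x_i^+,x_j^-]$ as $b_{i,j}$ plus the right-hand side of
$\mathrm{(D5)}_{i,j}$. On the left, the term with $\psi^+$ commutes with $h_r$.
On the right, the two terms with $\psi^+$ cancel. The terms with $\psi^-$ combine
into the last summand of \eqref{E:Jacobi}.

(2) Let $\psi(t)=\sum_k\psi^-_{-k}t^k$ and $\gamma=-c_r(C^r-C^{-r})$. The
hypothesis says that $[h_r,\psi(t)]=\gamma t^r\psi(t)$. This series commutes with
$\psi(t)$, so the chain rule gives $[h_r,\log\psi(t)]=\gamma t^r$. As
$\log\psi(t)=-\eps\sum_{s\ge1}h_{-s}t^s$, this is (D2) for $s<0$. For $s>0$ see
Lemma \ref{L:start}(1).
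\end{proof}

\begin{proposition}\label{P:loop}
All the relations $\mathrm{(D1)}$--$\mathrm{(D5)}$ hold in $\widetilde U$.
\end{proposition}

\begin{proof}
We use repeatedly that the coefficients in \eqref{E:Jacobi} are invertible.

\smallskip
\noindent
\emph{Step 1: $\mathrm{(D3)}$ for $r=\pm1$}. By Lemma \ref{L:start}, formula
\eqref{E:Jacobi} applies to $(r,m,n)=(1,-1,0)$, and $b_{-1,0}=b_{0,0}=b_{-1,1}=0$.
Therefore
\[
0=d_{1,-1}=-\eps[h_1,h_{-1}]+[2](C-C^{-1}).
\]
So $[h_1,h_{-1}]$ is central, and the derivations
$D_\pm=[2]^{-1}C^{1/2}\ad h_{\pm1}$ commute. By Lemma \ref{L:start}(2) and
$\omega$,
\[
D_+x_n^+=x_{n+1}^+\quad(n\ge-1),\qquad D_-x_n^+=x_{n-1}^+\quad(n\le0).
\]
Hence $D_+D_-$ fixes $x_0^+$, and so it fixes every $x_{\pm n}^+=D_\pm^nx_0^+$,
$n\geq 0$. It follows that $D_\pm x_n^+=x_{n\pm1}^+$ for all $n\in\ZZ$. This is
$\mathrm{(D3)}^+_{\pm1,n}$, and $\omega$ gives $\mathrm{(D3)}^-_{\pm1,n}$. In
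particular, \eqref{E:Jacobi} holds for $r=1$ and all $m,n$.

\smallskip
\noindent
\emph{Step 2: $\mathrm{(D5)}$}. We use \eqref{E:Jacobi} with $r=1$ three times,
together with Lemma \ref{L:start}(3).

First take $n=0$ and $m\ge0$. Since $b_{m,1}=d_{1,m}=0$, the equality $b_{m,0}=0$
implies $b_{m+1,0}=0$. We know that $b_{m,0}=0$ for $m\le0$, so this holds for
all $m$. By $\omega$, also $b_{0,n}=0$ for all $n$.

Next take $m=-1$ and $n\le0$. Then $b_{-1,n}=b_{0,n}=b_{-1,n+1}=0$, whence
$d_{1,n-1}=0$. Thus $d_{1,k}=0$ for all $k$.

Now \eqref{E:Jacobi} shows that if $b_{m,n}=0$, then $b_{m+1,n}$ vanishes if and
only if $b_{m,n+1}$ does. Starting from the two axes, we get by induction that
$b_{m,n}=0$ whenever $n\ge0$, and whenever $m\ge0$. The case $m,n<0$ is contained
in Lemma \ref{L:start}(3).

\smallskip
\noindent
\emph{Step 3: $\mathrm{(D3)}$ and $\mathrm{(D2)}$}. Let $r\ge1$. Since all
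$d_{1,k}$ vanish, Lemma \ref{L:Jacobi}(2) and $\omega$ show that $[h_{-1},h_r]$ is
central. So $\ad h_{-1}$ commutes with $\ad h_r$, and by Step 1 it turns
$\mathrm{(D3)}^\pm_{r,n}$ into $\mathrm{(D3)}^\pm_{r,n-1}$. By Lemma
\ref{L:start}(2) and $\omega$, all the relations (D3) follow. Consequently
\eqref{E:Jacobi} holds for all $r\ge1$ and all $m,n$. By Step 2 it gives
$d_{r,k}=0$ for all $k$, and (D2) follows from Lemma \ref{L:Jacobi}(2) and
$\omega$.

\smallskip
\noindent
\emph{Step 4: $\mathrm{(D4)}$}. Let $Q_{m,n}=Q_{n,m}$ be the difference of the two
sides of $\mathrm{(D4)}^+_{m,n}$. Then $Q_{0,0}=0$ by \eqref{E:Serre}, and (D3)
gives
\[
[h_r,Q_{m,0}]=c_rC^{-|r|/2}\bigl(Q_{m+r,0}+Q_{m,r}\bigr)\qquad(r\ne0).
\]
Taking $m=0$, we get $Q_{r,0}=0$ for all $r$. Taking $m$ arbitrary, we then get
$Q_{m,r}=0$. The relations $\mathrm{(D4)}^-$ follow by $\omega$.
\end{proof}

\section{The Drinfeld--Beck isomorphism and the Coxeter automorphism}

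\noindent
It remains to construct the map in the other direction.

\begin{lemma}\label{L:G}
There is a homomorphism $\GG:\widetilde U\to L$ such that $C^{1/2}\mapsto C^{1/2}$
and
\begin{equation}\label{E:G}
\begin{aligned}
E_1&\mapsto v^{-1}X_1^-K^{-1}C, &\quad F_1&\mapsto v^{-1}X_{-1}^+KC^{-1}, &\quad
K_1&\mapsto K^{-1}C,\\
E_2&\mapsto X_0^+, & F_2&\mapsto X_0^-, & K_2&\mapsto K.
\end{aligned}
\end{equation}
It sends $x_n^\pm$ to $X_n^\pm$ and $h_r$ to $H_r$.
\end{lemma}

\begin{proof}
For an expression $a$ in the generators of $U$, let $\bar a\in L$ be the result of
the substitution \eqref{E:G}. This substitution commutes with $\omega$, so it is
enough to check the relations up to $\omega$. The relations (J1) follow from
(D1). Next,
\begin{gather*}
[\bar E_2,\bar F_2]=[X_0^+,X_0^-],\qquad [\bar E_1,\bar F_1]=[X_1^-,X_{-1}^+],\\
[\bar E_2,\bar F_1]=v^{-1}\bigl(X_0^+X_{-1}^+-qX_{-1}^+X_0^+\bigr)KC^{-1},
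\end{gather*}
so (J2) follows from $\mathrm{(D5)}_{0,0}$, $\mathrm{(D5)}_{-1,1}$ and
$\mathrm{(D4)}^+_{-1,-1}$. For $r\ge1$, the relation $\mathrm{(D5)}_{r-1,1}$ gives
\begin{equation}\label{E:bar}
q\bar E_1X_{r-1}^+-X_{r-1}^+\bar E_1=v^{-1}[X_1^-,X_{r-1}^+]\,K^{-1}C
=\eps^{-1}C^{r/2}\Psi_r^+.
\end{equation}
For $r=1$ this says that $\bar T_1=C^{1/2}H_1$. Hence, by (D3),
\[
\bar P_n=X_n^+,\qquad \bar I_n=v^{-1}X_{n+1}^-K^{-1}C^{n+1}\qquad(n\ge0).
\]
The Serre relations, in the form \eqref{E:Serre}, now become
$\mathrm{(D4)}^+_{0,0}$ and $\mathrm{(D4)}^-_{1,1}$. Since also
$\bar K_1\bar K_2=C$, the homomorphism $\GG$ exists.

The last display shows that $\GG(x_n^+)=X_n^+$ and $\GG(x_{n+1}^-)=X_{n+1}^-$ for
$n\ge0$. By \eqref{E:bar} we have $\GG(\Theta_r)=C^{r/2}\Psi_r^+$, and so
$\GG(h_r)=H_r$ for $r\ge1$. The other cases follow by $\omega$.
\end{proof}

The algebra $L$ has the translation automorphism
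\[
\tau:\quad X_n^\pm\mapsto X^\pm_{n\pm1},\qquad K\mapsto KC,\qquad
H_r\mapsto H_r,\qquad C^{1/2}\mapsto C^{1/2},
\]
as one reads off from (D1)--(D5). It commutes with $\omega$. The \emph{Coxeter
automorphism} of $L$ is $\bA=\tau^{-2}$. The Coxeter automorphism of $U$ is
$\bA=(\bS^-)^{-2}$, where $\bS^-$ is given by
\begin{equation}\label{E:S}
\begin{aligned}
E_1&\mapsto v^{-1}F_2K_2^{-1}, &\qquad
E_2&\mapsto\textstyle\sum_{a+b=2}(-1)^av^{-b}E_2^{(a)}E_1E_2^{(b)},\\
F_1&\mapsto v^{-1}E_2K_2, &
F_2&\mapsto\textstyle\sum_{a+b=2}(-1)^av^{-b}F_2^{(a)}F_1F_2^{(b)},\\
K_1&\mapsto K_2^{-1}, & K_2&\mapsto K_1K_2^2.
\end{aligned}
\end{equation}
Up to normalization, $\bS^-$ is Lusztig's symmetry composed with the flip of the
Dynkin diagram. We do not assume that it is well defined; this is part of the
main theorem.

\begin{theorem}\label{T:main}
The formulae \eqref{E:G} define an injective homomorphism of $R$--algebras
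$\GG:\UJ\to\UL$ with the following properties.
\begin{enumerate}
\item It extends to an isomorphism $\UJ[C^{1/2}]\to\UL$.
\item Its image is the subalgebra generated by the elements $X_n^\pm$,
$C^{r/2}H_r$, $C^{\pm1}$ and $K^{\pm1}$.
\item The formulae \eqref{E:S} define an automorphism $\bS^-$ of $\UJ$, and
$\GG\circ\bS^-=\tau\circ\GG$. In particular, $\GG\circ\bA^m=\bA^m\circ\GG$ for
all $m\in\ZZ$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition \ref{P:loop}, there is a homomorphism $\FF:L\to\widetilde U$
sending $X_n^\pm$, $H_r$, $K$, $C^{1/2}$ to $x_n^\pm$, $h_r$, $K$, $C^{1/2}$. The
composition $\GG\FF$ fixes the generators of $L$ by Lemma \ref{L:G}, and $\FF\GG$
fixes those of $\widetilde U$ by \eqref{E:four}. This proves (1). Since
$U\subset\widetilde U$, it also proves injectivity.

The elements $x_n^\pm$, $C^{r/2}h_r$, $C^{\pm1}$, $K^{\pm1}$ lie in $U$ by
Definition \ref{D:x}, and they generate $U$ by \eqref{E:four}. This proves (2).

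By (2), $\tau$ maps $\GG(U)$ onto itself. Thus $\FF\tau\GG$ is an automorphism of
$U$, and it commutes with $\omega$. It acts by
\[
E_1\mapsto v^{-1}x_0^-K^{-1},\qquad E_2\mapsto x_1^+=P_1,\qquad
K_1\mapsto K^{-1},\qquad K_2\mapsto KC.
\]
In view of \eqref{E:P1}, these formulae and their images under $\omega$ are
exactly \eqref{E:S}. This proves (3).
\end{proof}

\begin{remark}
Theorem \ref{T:main} contains \cite[Theorem 5.5]{BS}, once three misprints in the
arXiv text of that paper are corrected.
\begin{enumerate}
\item In \cite[Definition 4.9]{BS}, the factors $K^{\pm1}$ of (D5) are written as
a common factor $K^{\mathrm{sign}(m+n)}$. This agrees with (D5) for $m+n\ne0$.
For $m+n=0$ it has to be read as in (D5), since otherwise $[X_0^+,X_0^-]=0$.
\item The image of $\GG$ is described there with $H_r$ in place of $C^{r/2}H_r$.
The factor is needed: we have $L=\GG(U)\oplus\GG(U)C^{1/2}$, and for odd $r$ the
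element $H_r$ lies in the second summand.
\item In the table of \cite[Corollary 3.12]{BS}, the scalar in $\bS^-(E_1)$ and
$\bS^-(F_1)$ is printed as $v$, which violates (J2) by a factor $v^4$. The value
$v^{-1}$ in \eqref{E:S} is the one prescribed by \cite[Theorem 2.8]{BS}. As in
that paper, $\bS^+$ is the inverse of $\bS^-$, and $\bA=(\bS^+)^2$.
\end{enumerate}
\end{remark}

\begin{remark}
Since $\FF$ and $\GG$ are mutually inverse and $U$ is a direct summand of
$\widetilde U$, the theorem survives every base change from $R$. For instance, it
holds over any field of characteristic zero, for any non-zero $v$ which is not a
root of unity. Our argument does not address the interpretation of $\GG$ by a
derived equivalence, for which we refer to \cite{BS}.
\end{remark}

\end{document}
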